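\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[title]{appendix}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\du}{\,\mathrm{d}u}
\newcommand{\Aop}{\mathsf{A}}
\newcommand{\Lop}{\mathsf{L}}
\newcommand{\Mop}{\mathsf{M}}
\newcommand{\Sop}{\mathsf{S}}
\newcommand{\NP}{\mathcal{G}}
\newcommand{\Tb}{\mathcal{T}}
\newcommand{\Pul}{\mathcal{P}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Dh}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

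\title{Completeness of the Newman--Penrose constants\\ and gluing along null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the ten Newman--Penrose constants are the only absolutely conserved quantities of the vacuum Einstein equations at a smooth null infinity. The competing quantities may involve any finite number of orders of the Bondi--Sachs expansion, and they may be nonlinear, non-local on the sphere, explicitly time-dependent, or discontinuous. We deduce this from a gluing theorem that requires neither smallness nor symmetry. Suppose that two sets of data on cuts of null infinity, of arbitrary finite order, have the same Newman--Penrose constants, and that the supermomentum aspect of the second is everywhere smaller than that of the first. Then a smooth, compactly supported news tensor takes the first set exactly to the second. We also determine all the continuous monotone quantities, which extends the classification of Chru\'sciel, Jezierski and MacCallum to every order. Finally, we show that the selection rule of Newman and Penrose for transitions between stationary states is, together with strict loss of the mass aspect, sufficient at every finite order.
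\end{abstract}

\tableofcontents

\section{Introduction}
Near future null infinity $\scri$, a vacuum space-time is described by an expansion in inverse powers of the area radius $r$. Its coefficients are tensor fields on the sphere that depend on the retarded time $u$. The Einstein equations leave one field free, the news tensor $N$, and determine the evolution of all the others. Most familiar charges, such as the mass or the angular momentum, change when $N\neq0$.\medskip

In 1965, Newman and Penrose found ten real numbers $\NP$ that do not change, whatever radiation is emitted \cite{NP65,NP68}. In linearized gravity they are the first members of an infinite tower of conserved charges, one family for each multipole $\ell\geq2$. The expressions for the higher members are no longer conserved in the full theory. However, this does not exclude that they can be repaired with nonlinear corrections, or that unrelated conservation laws appear further down the expansion, where the equations quickly become unmanageable. The question is then whether the ten constants are all there is.\medskip

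We answer it in the affirmative. Instead of searching for conserved expressions, we regard the news as a control and ask which data can be joined to which. Two restrictions are known: $\NP$ is constant, and the supermomentum aspect $\mu$ (the mass aspect corrected by a term linear in the shear) is pointwise non-increasing. Our main result is that, for data $\sigma^\pm$ of any finite order and any size,
\[
\boxed{\ \NP(\sigma^+)=\NP(\sigma^-)\ \text{ and }\ \mu^+<\mu^-\quad\Longrightarrow\quad \text{some vacuum space-time joins $\sigma^-$ to $\sigma^+$}\ }
\]
The classification of the conserved quantities, and of the monotone ones, follows in a few lines. All the space-times in this paper are neighborhoods of a piece of a smooth $\scri$. As in the original conservation law, nothing is assumed about their interior.

\subsection{State of the art}
Newman and Penrose \cite{NP68} already observed that only the first family of their tower remains conserved in the nonlinear theory. Godazgar, Godazgar and Pope \cite{GGP1,GGP2} recovered the ten constants from subleading BMS charges and their duals, and pointed out that it is not fully understood why there should be only ten. Further charges were sought within that formalism in \cite{Mac}. Other infinite families of charges have been constructed recently \cite{GN,FPR,COS,Gei}, but their conservation requires the absence of radiation. For linear waves on a fixed spherical black hole, suitably corrected higher constants do exist \cite{AAG}, while Luk and Oh \cite{LO} showed that the cancellations responsible for them can fail on dynamical backgrounds. These works concern particular families of charges. We are not aware of any result excluding all the other candidates.\medskip

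The closest classification is due to Chru\'sciel, Jezierski and MacCallum \cite{CJM}. They consider integrals of local expressions in the shear, its time derivatives, the mass aspect and (linearly) the angular momentum aspect, and prove that the monotone ones depend only on $\mu$. As they note, this class does not contain the Newman--Penrose constants. Theorem \ref{thm:monotone} removes the restrictions on the order and on the form of the functional.\medskip

The idea that conservation laws are the obstructions to gluing along a null hypersurface comes from Aretakis \cite{Are} and Aretakis, Czimek and Rodnianski \cite{ACR}; see \cite{CCG} for higher differentiability. Czimek and Rodnianski \cite{CR} used high-frequency nonlinear effects to overcome the linear obstructions. Those results are perturbative and concern null hypersurfaces inside the space-time, whose linear charges differ from the ones on $\scri$. We borrow three further ideas. Kehle and Unger \cite{KU} introduced the Borsuk--Ulam theorem in characteristic gluing. Neutralizing quadratic terms by averaging over a symmetry group is a standard device of control theory \cite{Sus}. Finally, short or oscillating waves are known to imitate null dust \cite{LR}.

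\subsection{Structure of the paper}
Section \ref{sec:background} collects what we need about the Bondi--Sachs expansion. The gluing theorem is proved in section \ref{sec:gluing}, and section \ref{sec:quantities} derives the two classifications from it. Section \ref{sec:examples} contains applications and shows that the hypotheses cannot be dropped. The computations with the Einstein equations are confined to appendix \ref{app:hierarchy}, and the passage from expansions to space-times to appendix \ref{app:existence}. A reader who accepts theorem \ref{thm:gluing} can go from section \ref{sec:background} directly to section \ref{sec:quantities}.

\section{Mathematical background}\label{sec:background}
\subsection{Motivation}
We need to handle the evolution equations at all orders without writing them down. Besides their general polynomial structure, we will use only their linear part, two nonlinear terms, and the conservation law of Newman and Penrose. This section isolates these facts.

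\subsection{Fields on the sphere}
Let $\gamma$ be the unit round metric of $\Sph$, $D$ its connection, and $\Tb$ the bundle of symmetric trace-free $2$-tensors. We write $(\dv C)_A=D^BC_{AB}$, and $\Sop v$ for the symmetric trace-free part of $D_Av_B$. Vector fields decompose into spherical harmonics with $\ell\geq1$, and sections of $\Tb$ into harmonics with $\ell\geq2$. For each $\ell$ there is an electric and a magnetic space of harmonics. They are inequivalent, absolutely irreducible representations of $O(3)$. The vector fields with $\ell=1$ are the conformal Killing fields, which form the kernel of $\Sop$. The operators $\dv$ and $\Sop$ preserve $\ell$ and the type, and
\begin{equation}\label{eq:Sdiv}
\Sop\dv=-\tfrac12(\ell-1)(\ell+2).
\end{equation}
On fields with $\ell\geq2$, both are isomorphisms $H^{s}\to H^{s-1}$ of Sobolev spaces.

\subsection{The Bondi--Sachs expansion}
Near a piece $I\times\Sph$ of a smooth $\scri$, a four-dimensional vacuum metric can be written as \cite{BBM,Sac,MW}
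\begin{equation}\label{eq:metric}
g=-\frac Vr e^{2\beta}\mathrm{d}u^2-2e^{2\beta}\mathrm{d}u\,\mathrm{d}r+r^2h_{AB}(\mathrm{d}\vartheta^A-U^A\mathrm{d}u)(\mathrm{d}\vartheta^B-U^B\mathrm{d}u)
\end{equation}
with $\det h=\det\gamma$. With the normalizations of \cite{GN}, the expansions are
\begin{equation}\label{eq:expansion}
\begin{gathered}
h=\sqrt{1+\tfrac12|\mathcal C|^2}\;\gamma+\mathcal C,\qquad \mathcal C\sim\frac Cr+\sum_{d\geq3}\frac{E_d}{r^d},\qquad V=r-2m+O(r^{-1}),\qquad\beta=O(r^{-2}),\\
U^A=-\frac{(\dv C)^A}{2r^2}+\frac1{r^3}\Big(-\frac23J^A+\frac1{16}D^A|C|^2+\frac12C^{AB}(\dv C)_B\Big)+O(r^{-4}).
\end{gathered}
\end{equation}
The shear $C$ and the $E_d$ are sections of $\Tb$, $m$ is the mass aspect, and $J$ is the angular momentum aspect. These fields determine all the other coefficients. Denoting $\partial_u$ by a dot, the news and the supermomentum aspect are
\[
\boxed{\ N:=\dot C,\qquad\qquad \mu:=m-\tfrac14D^AD^BC_{AB}\ }
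\]

\begin{definition}\mbox{}\\
Let $k\geq4$. A set of \textbf{cut data of order $k$} is a collection $\sigma=(\mu,x)$ of smooth fields on $\Sph$, where
\[x=(x_1,x_2,x_3,\dots,x_k):=(C,J,E_3,\dots,E_k).\]
We call $d$ the \textbf{level} of $x_d$. The \textbf{Newman--Penrose constants} $\NP(\sigma)\in\R^{10}$ are the components of the $\ell=2$ part of $E_4$.
\end{definition}

This is the usual definition, because the coefficient of $r^{-6}$ in the Weyl scalar $\Psi_0$ is a non-zero constant times the dyad component of $E_4$ \cite{NP68,GGP1}. From now on $k$ is fixed.

\subsection{The hierarchy}
We regard $N$ as an element of level $1$ and $D\mu$ as an element of level $2$, so that both can be added to $x$. To each monomial in the fields and their angular derivatives we assign a \emph{weight} and a \emph{rank}, additively, according to the table
\[
\begin{array}{|c|cccccc|}\hline
 & D & N & m & C & J & E_d\\ \hline
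\text{weight}&0&0&1&1&2&d\\
\text{rank}&1&2&2&0&1&0\\ \hline
\end{array}
\]

\begin{lemma}\label{lem:hierarchy}\mbox{}\\
The vacuum equations for the cut data take the form
\begin{align}
\dot\mu&=-\tfrac18|N|^2,\label{eq:massloss}\\
\dot x&=\Aop x+N+D\mu+F(x,\mu,N).\label{eq:hierarchy}
\end{align}
They are $O(3)$-equivariant and have the following properties.
\begin{enumerate}
\item[(a)] $(\Aop x)_1=0$ and $(\Aop x)_d=A_dx_{d-1}$ for $d\geq2$, where
\[
A_2=\mp\tfrac14\ell(\ell+1)\dv,\qquad A_3=\tfrac13\Sop,\qquad A_d=\lambda_{\ell,d}:=\frac{(d-2)(\ell+2-d)(\ell+d-1)}{2d(d-3)}\quad(d\geq4).
\]
The upper sign applies to electric harmonics and the lower one to magnetic harmonics.
\item[(b)] $F_d$ is a polynomial in $N$, $m$, $x$ and their angular derivatives. Its monomials have degree at least $2$, weight $d-1$, and rank at most $2$. Moreover, $F_1=0$ and
\begin{equation}\label{eq:F2}
(F_2)_A=\tfrac14D_B(N^{BC}C_{CA})+\tfrac12C_{AC}D_BN^{BC}.
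\end{equation}
\item[(c)] Let $F^{(j)}$ be the part of $F$ of degree $j$. If $\theta$ is constant on $\Sph$, then
\[F^{(2)}(x,\mu+\theta,N)=F^{(2)}(x,\mu,N)+\theta\,\Mop x,\]
where $(\Mop x)_d=\kappa_dx_{d-2}$ with $\kappa_d:=(d-2)^2/(d-1)$ for $d=3$ and $d\geq5$, and $(\Mop x)_d=0$ otherwise.
\item[(d)] The $\ell=2$ part of $F_4$ vanishes identically.
\end{enumerate}
\end{lemma}

The proof is given in appendix \ref{app:hierarchy}. Since $\lambda_{2,4}=0$, property (d) is the conservation of $\NP$. By (b), $F$ is affine in $N$ and $F_d$ involves only levels below $d$. Thus \eqref{eq:massloss}--\eqref{eq:hierarchy} can be integrated level by level, on any interval, for any smooth news and any initial data. These solutions are not merely formal.

\begin{proposition}\label{prop:existence}\mbox{}\\
Every smooth solution of \eqref{eq:massloss}--\eqref{eq:hierarchy} on a compact interval $I$, of finite or infinite order, is induced by a vacuum space-time with a smooth piece $I\times\Sph$ of null infinity.
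\end{proposition}

This is a consequence of known existence theorems, as explained in appendix \ref{app:existence}.

\subsection{Function spaces}
Put $\rho_1=0$, $\rho_2=3$, and $\rho_d=2d-2$ for $d\geq3$. For an integer $s\geq2k$, let $X^s$ be the Hilbert space of those $x$ with $x_d\in H^{s-\rho_d}$ for every $d$. All these Sobolev spaces are algebras. The operator $\Aop$ is bounded on $X^s$ and $\Aop^k=0$. The remaining nonlinear terms gain two derivatives.

\begin{lemma}\label{lem:gain}\mbox{}\\
The map $(x,\mu,N)\mapsto D\mu+F(x,\mu,N)$ is a continuous polynomial $X^s\times H^s\times H^s\to X^{s+2}$.
\end{lemma}
\begin{proof}
At level $2$ we need $H^{s-1}$, which is clear from \eqref{eq:F2}. For $d\geq3$ it is enough to check that every factor of a monomial of $F_d$ belongs to $H^{s-2d+4}$. If the monomial contains $N$, the bound on the rank forces all its factors to be undifferentiated, and those other than $N$ to be $C$ or $E_e$ with $e\leq d-1$. These belong to $H^{s-2d+4}$.

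Otherwise, there are at least two factors of positive weight, so each has weight at most $d-2$. The possible factors are $m$ and $D^{\leq2}C$, which belong to $H^{s-2}$; $D^{\leq1}J\in H^{s-4}$, which requires $d\geq4$; and $D^{\leq2}E_e\in H^{s-2e}$ with $e\leq d-2$.
\end{proof}

\section{Gluing along null infinity}\label{sec:gluing}
Throughout this section we fix $s\geq2k$ and two sets of cut data $\sigma^\pm=(\mu^\pm,x^\pm)$ such that
\begin{equation}\label{eq:hyp}
\NP(\sigma^+)=\NP(\sigma^-),\qquad\qquad \delta_0:=\min_{\Sph}(\mu^--\mu^+)>0.
\end{equation}

\subsection{The relaxed system}
By the homogeneity in lemma \ref{lem:hierarchy}, the equations are invariant under
\[(u,\mu,x_d,N)\longmapsto(\varepsilon^2u,\varepsilon^2\mu,\varepsilon^{2d}x_d,N).\]
Joining $\sigma^-$ to $\sigma^+$ in time $T=\varepsilon^{-2}$ is therefore the same as joining, in the interval $[0,1]$, the data
\begin{equation}\label{eq:scaled}
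(\varepsilon^2\mu^\pm,x^\pm_\varepsilon),\qquad\qquad (x^\pm_\varepsilon)_d:=\varepsilon^{2d}x_d^\pm.
\end{equation}

We first forget \eqref{eq:massloss} and prescribe $N$ and $\mu$ independently in \eqref{eq:hierarchy}. We call this the \textbf{relaxed system}. It still conserves $\NP$. Since $F$ is affine in $N$, integration level by level shows that its solution $x\in C([0,1];X^s)$ is a continuous polynomial function of
\begin{equation}\label{eq:controls}
(x(0),\mu,N)\in X^s\times C([0,1];H^s)\times L^1([0,1];H^s).
\end{equation}
It satisfies Duhamel's formula
\begin{equation}\label{eq:duhamel}
x(1)=e^{\Aop}x(0)+\int_0^1e^{(1-u)\Aop}\big(N+D\mu+F(x,\mu,N)\big)\du.
\end{equation}
We will solve the gluing problem for this system with $\mu$ decreasing faster than \eqref{eq:massloss} requires. In section \ref{sec:bursts} the excess will be radiated in short bursts.

\subsection{The linear part}
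The coefficient $\lambda_{\ell,d}$ vanishes exactly when $d=\ell+2$. Accordingly, we split
\[
\boxed{\ X^s=Z^s\oplus K\oplus K_{\mathrm{NP}},\qquad\qquad K=K_1\oplus K'\ }
\]
where
\begin{itemize}
\item $Z^s$ consists of the modes of level $d$ with $\ell\geq\max(2,d-1)$,
\item $K_1$ consists of the modes of level $2$ with $\ell=1$ (center of mass and angular momentum),
\item $K'$ consists of the modes of level $d\geq5$ with $2\leq\ell\leq d-2$,
\item $K_{\mathrm{NP}}$ consists of the modes of level $4$ with $\ell=2$.
\end{itemize}
We denote the projections by $\pi_Z$, $\pi_K$, and so on. The space $K$ has finite dimension $p$. The operator $\Aop$ preserves $Z^s$ and $K'$ and annihilates $K_1$. As $F$ has no component in $K_{\mathrm{NP}}$, we have $\pi_Ke^{t\Aop}F^{(j)}=e^{t\Aop}\pi_KF^{(j)}$.

\begin{lemma}\label{lem:linear}\mbox{}\\
There is a linear map $z\mapsto\Lop z=\sum_{d=1}^k\chi_d(u)\,y_d(z)$, with $\chi_d\in C^\infty_c(\frac34,1)$ and with $y_d:Z^{s'}\to H^{s'}(\Tb)$ bounded for every $s'\geq s$, such that
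\[\int_0^1e^{(1-u)\Aop}\,\Lop z\du=z.\]
\end{lemma}
\begin{proof}
By lemma \ref{lem:hierarchy}(a), the operator $\Aop^{d-1}$ maps the sections in $H^{s'}(\Tb)$ with $\ell\geq d-1$, placed at level $1$, isomorphically onto the level $d$ part of $Z^{s'}$. Let $y_d(z)$ be the preimage of $z_d$, and choose $\chi_d$ with $\int\chi_d(u)\frac{(1-u)^{e-1}}{(e-1)!}\du=\delta_{de}$ for $1\leq e\leq k$.
\end{proof}

At linear order the news has no effect on $K$. To act on $K$, we use news that leaves no linear trace at all.

\begin{definition}\mbox{}\\
A \textbf{pulse} in an open interval $I$ is a field $n=\partial_u^k\psi$ with $\psi\in C_c^\infty(I\times\Sph;\Tb)$. Its \textbf{linear response} and its \textbf{quadratic charge} are
\[
\boxed{\ \xi[n]:=\sum_{d=1}^k\Aop^{d-1}\partial_u^{k-d}\psi,\qquad\qquad Q(n):=\pi_K\int e^{(1-u)\Aop}F^{(2)}(\xi[n],0,n)\du\ }
\]
\end{definition}

The linear response solves $\dot\xi=\Aop\xi+n$, takes values in $Z^s$, and vanishes outside $I$. Hence $Q$ is additive on pulses in disjoint intervals. Moreover, for $R\in O(3)$ and $t\in\R$,
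\begin{equation}\label{eq:equivariance}
Q\big(Rn(\cdot-t)\big)=Re^{-t\Aop}Q(n).
\end{equation}

\subsection{The quadratic part}\label{sec:quadratic}
We will not compute $Q$. The next lemma will show that, whatever its values are, copies of a pulse can be arranged so that their charges cancel. Let $\Alg\subset\End(K)$ be the linear span of the operators $R\Aop^j$, with $R\in O(3)$ and $j\geq0$.

\begin{lemma}\label{lem:positive}\mbox{}\\
For every open interval $I$ there are finitely many $R_j\in O(3)$, distinct times $t_j\in I$, and numbers $w^0_j>0$ such that the operators $G_j:=R_je^{-t_j\Aop}$ span $\Alg$ and $\sum_jw^0_jG_j=0$. In particular, there is a constant $c$ such that every $a\in\Alg$ can be written as $\sum_jw_jG_j$ with $0\leq w_j\leq c\|a\|$.
\end{lemma}
\begin{proof}
The set $\Gamma=\{Re^{-t\Aop}:R\in O(3),\,t\in I\}$ spans $\Alg$, because $e^{-t\Aop}$ is a polynomial in $t$. The Haar average of $R$ vanishes on $K$, since $K$ has no modes with $\ell=0$. A linear functional on $\Alg$ that is non-negative on $\Gamma$ must then vanish on $\Gamma$, so it is zero.

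It follows that $0$ is an interior point of the convex hull of $\Gamma$ in $\Alg$, and hence of the convex hull of a finite subset $\{G_j\}$. This property is open, so the times can be made distinct. An interior point of the convex hull of a finite set is a combination of all its points with positive coefficients, which gives the $w^0_j$. For the last claim, write $a$ as a combination with coefficients linear in $a$ and add a suitable multiple of $\|a\|\,w^0$.
\end{proof}

Choose $(p+1)^2$ disjoint open subintervals of $(\frac14,\frac34)$, which we call \emph{windows}, and apply the lemma to each. Then fix $\tau\in(0,\frac14)$ so small that the intervals $(t_j,t_j+\tau)$ obtained from all the windows are pairwise disjoint and contained in $(\frac14,\frac34)$. These intervals, together with $(0,\tau)$, are the \emph{slots}. A \textbf{train} is a sum of pulses, one in each slot (possibly zero). Let $\Pul$ be the space of pulses in the first slot $(0,\tau)$, and define
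\[
\boxed{\ W:=\operatorname{span}\{aQ(\varphi):a\in\Alg,\ \varphi\in\Pul\}\subset K\ }
\]
By \eqref{eq:equivariance}, the quadratic charge of every train belongs to $W$. Given a window, a pulse $\varphi\in\Pul$, and numbers $w_j\geq0$, the train $n=\sum_j\sqrt{w_j}\,R_j\varphi(\cdot-t_j)$ satisfies
\begin{equation}\label{eq:train}
Q(n)=\Big(\sum_jw_jG_j\Big)Q(\varphi),\qquad\qquad\sup|n|^2=\max_jw_j\;\sup|\varphi|^2.
\end{equation}

During a long gluing, the center of mass drifts by an amount proportional to $T$. We have to undo this drift with a fixed, possibly tiny, amount of energy. Waves of high angular frequency make this possible.

\begin{lemma}\label{lem:cheap}\mbox{}\\
Given $v\in K_1$, $\eta>0$, and a window, there is a train $n$ in the slots of that window with $Q(n)=v$ and $\sup|n|<\eta$. In particular, $K_1\subset W$.
\end{lemma}
\begin{proof}
Let $\alpha\neq0$ be the $(k-1)$-th derivative of a function in $C_c^\infty(0,\tau)$, let $f$ be a smooth function on $\Sph$, and let $e$ be a smooth section of $\Tb$. For $\omega\geq1$ define
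\[C_\omega:=\big(\alpha\cos(\omega f)+\dot\alpha\sin(\omega f)\big)e,\qquad\qquad\varphi_\omega:=\dot C_\omega\in\Pul.\]
The pulses $\varphi_\omega$ are uniformly bounded, and $C_\omega$ is the level $1$ part of $\xi[\varphi_\omega]$. The component $\pi_{K_1}Q(\varphi_\omega)$ is the $\ell=1$ part of $\int F_2\du$.

We pair \eqref{eq:F2} with a conformal Killing field $Y$. The first term contributes $O(1)$ after an integration by parts. In the second one we use $e_{AC}e^{BC}=\frac12|e|^2\delta_A^B$, together with $\int\alpha\dot\alpha=\int\dot\alpha\ddot\alpha=0$ and $\int\alpha\ddot\alpha=-\int\dot\alpha^2$. The result is
\[
\int\!\!\int_{\Sph}Y^A(F_2)_A\du=-\frac\omega4\Big(\int\dot\alpha^2\du\Big)\int_{\Sph}|e|^2\,Y(f)+O(1).
\]
At a point where $\mathrm{d}f\neq0$, there are both an electric and a magnetic $Y$ with $Y(f)>0$. We take $e\neq0$ supported near that point. Then $\pi_{K_1}Q(\varphi_\omega)=\omega v_0+O(1)$, where the electric and magnetic parts of $v_0$ are both non-zero.

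The electric and magnetic summands $K_1^{\mathrm e}$, $K_1^{\mathrm m}$ of $K_1$ are inequivalent, absolutely irreducible, and absent from $K'$. Integrating $R$ against their matrix coefficients shows that $\Alg$ contains $\End(K_1^{\mathrm e})\oplus\End(K_1^{\mathrm m})$, extended by zero on $K'$. Thus, for large $\omega$, there is $a_\omega\in\Alg$ with $a_\omega Q(\varphi_\omega)=v$ and $\|a_\omega\|=O(\omega^{-1})$. Lemma \ref{lem:positive} and \eqref{eq:train} give a train with $Q(n)=v$ and $\sup|n|^2=O(\omega^{-1})$.
\end{proof}

\begin{lemma}\label{lem:trains}\mbox{}\\
Given $v\in K_1$ and $\eta>0$, there are trains $n^0,\dots,n^p$ that use pairwise disjoint sets of slots, vanish in the first slot, and have the following properties: $Q(n^i)=v$, $\sup|n^i|<\eta$, and the quadratic charges of the individual pulses of each $n^i$ span $W$.
\end{lemma}
\begin{proof}
As $\dim W\leq p$, there are $\varphi_1,\dots,\varphi_p\in\Pul$ with $W=\sum_b\Alg\, Q(\varphi_b)$. Assign $p+1$ windows to each $i$. In one of them we put the train of lemma \ref{lem:cheap}. In the $b$-th of the others we put the train \eqref{eq:train} built from $\varphi_b$, with weights a small positive multiple of $w^0_j$. Its total charge is zero, and the charges of its pulses span $\Alg\, Q(\varphi_b)$.
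\end{proof}

\subsection{The coupling to the mass}
The directions of $K$ outside $W$ will be reached through the interaction of a pulse with a time-dependent mass. We set $\theta(u):=\sin\pi u$.

\begin{lemma}\label{lem:mass}\mbox{}\\
The following linear map is onto:
\[B:\Pul\to K',\qquad\qquad B(\varphi):=\pi_K\int\theta(u)\,e^{(1-u)\Aop}\,\Mop\xi[\varphi]\du.\]
\end{lemma}
\begin{proof}
We can treat each real tensor harmonic separately, so $\psi$ and the $\xi_d$ with $d\geq3$ become scalar functions of $u$. Fix a harmonic of index $\ell$ that occurs in $K'$. It does so at the levels $d_0\leq d\leq k$, where $d_0=\max(5,\ell+2)$.

We have $\xi_d=0$ for $d\geq\ell+2$, while $\zeta:=\xi_{\ell+1}$ is a non-zero multiple of $\partial_u^{k-\ell-1}\psi$. Hence $\pi_K\Mop\xi$ has at most two components. One is $\kappa_{\ell+3}\zeta$, at level $\ell+3$. The other is present only for $\ell\geq3$, lies at level $\ell+2$, and equals $\kappa_{\ell+2}\xi_\ell=c\,\dot\zeta$ with $c:=\kappa_{\ell+2}/\lambda_{\ell,\ell+1}\neq0$.

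Suppose that a covector $\varpi$ annihilates the range of $B$. The components $\varpi_d(u)$ of $\varpi\circ e^{(1-u)\Aop}$ are polynomials, and
\begin{equation}\label{eq:adjoint}
\dot\varpi_d=-\lambda_{\ell,d+1}\varpi_{d+1}\quad(d_0\leq d\leq k),\qquad\qquad\varpi_{k+1}:=0.
\end{equation}
If $\ell\geq3$, we have $\int\theta\,(c\,\varpi_{\ell+2}\dot\zeta+\kappa_{\ell+3}\varpi_{\ell+3}\zeta)\du=0$ for every $\psi\in C_c^\infty(0,\tau)$. Therefore
\[-c\,\dot\theta\,\varpi_{\ell+2}+\theta\,\big(\kappa_{\ell+3}\varpi_{\ell+3}-c\,\dot\varpi_{\ell+2}\big)\]
is a polynomial on $(0,\tau)$. The functions $1$, $\sin\pi u$ and $\cos\pi u$ are linearly independent over the polynomials, so $\varpi_{\ell+2}=0$. If $\ell=2$, the same argument shows that $\theta\varpi_5$ is a polynomial, so $\varpi_5=0$. In both cases $\varpi_{d_0}=0$. As $\lambda_{\ell,d}\neq0$ for $d>\ell+2$, equation \eqref{eq:adjoint} gives $\varpi=0$.
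\end{proof}

\subsection{Gluing for the relaxed system}

\begin{proposition}\label{prop:relaxed}\mbox{}\\
There are a smooth function $\nu$ on $[0,1]\times\Sph$, with $\nu(0)=\mu^-$ and $\nu(1)=\mu^+$, and a finite-dimensional space $\mathcal V$ of trains with the following property. For $(n,z)\in\mathcal V\times Z^s$, let $x$ solve the relaxed system with
\begin{equation}\label{eq:ansatz}
\boxed{\ x(0)=x^-_\varepsilon,\qquad\mu=\varepsilon^2\nu,\qquad N=\varepsilon n+\varepsilon^2\Lop z\ }
\end{equation}
Then, for every sufficiently small $\varepsilon>0$, there is a point $(n_\varepsilon,z_\varepsilon)$ at which
\begin{enumerate}
\item[(i)] $x(1)=x^+_\varepsilon$,
\item[(ii)] the differential of $(n,z)\mapsto(\pi_Z+\pi_K)x(1)\in Z^s\oplus K$ is onto,
\item[(iii)] $-8\dot\mu-|N|^2>0$ on $[0,1]\times\Sph$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $\nu$.} For $t\in\R$, let $\nu=(1-u)\mu^-+u\mu^++t\theta(u)$. Let $x^\circ$ be the solution of
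\[\dot x^\circ=\Aop x^\circ+D\nu,\qquad\qquad x^\circ(0)=(C^-,0,\dots,0).\]
It does not depend on $t$ and takes values in $Z^s\oplus K_1$. We put $\Lambda:=\pi_Kx^\circ(1)\in K_1\subset W$. Choose a complement $K=W\oplus W'$ and define $B_t:\Pul\to W'$ by
\[
B_t(\varphi):=\pi_{W'}\int e^{(1-u)\Aop}\,\mathrm{d}F^{(2)}_{(x^\circ,\nu,0)}(\xi[\varphi],0,\varphi)\du.
\]
By lemma \ref{lem:hierarchy}(c), $B_t=B_0+t\,\pi_{W'}B$. The map $\pi_{W'}B$ is onto, by lemma \ref{lem:mass} and because $K_1\subset W$. On a subspace of $\Pul$ where it is bijective, the determinant of $B_t$ is a non-zero polynomial in $t$. We can thus fix $t$ such that $B_t$ is onto and $\pi|t|\leq\delta_0/2$. In particular,
\begin{equation}\label{eq:nudot}
-8\dot\nu\geq4\delta_0.
\end{equation}

\emph{Step 2: the expansion.} For any train $n$, the solution is a polynomial in $\varepsilon$. We write it as $x=\varepsilon x'+\varepsilon^2x''+\varepsilon^3x'''+O(\varepsilon^4)$. Then $x'=\xi[n]$ and
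\begin{align*}
\dot x''&=\Aop x''+\Lop z+D\nu+F^{(2)}(x',0,n),& x''(0)&=(C^-,0,\dots,0),\\
\dot x'''&=\Aop x'''+\mathrm{d}F^{(2)}_{(x'',\nu,\Lop z)}(x',0,n)+F^{(3)}(x',0,n),& x'''(0)&=0.
\end{align*}
It follows that
\[x'(1)=0,\qquad\pi_Zx''(1)=z+z_0(n),\qquad\pi_Kx''(1)=\Lambda+Q(n)\in W,\]
where $z_0$ is a polynomial map. The source in the equation for $x'''$ vanishes for $u\geq\frac34$, whereas $\Lop z$ vanishes for $u\leq\frac34$. Hence $P(n):=\pi_{W'}x'''(1)$ does not depend on $z$. Since $x'$ is odd in $n$ and $x''$ is even, $P$ is an odd polynomial.

Notice also that $x^+_\varepsilon=\varepsilon^2(C^+,0,\dots,0)+O(\varepsilon^4)$. On any finite-dimensional space of trains, the map
\[\Phi(\varepsilon,n,z):=\big(\varepsilon^{-2}\pi_Z,\ \varepsilon^{-2}\pi_W,\ \varepsilon^{-3}\pi_{W'}\big)\big(x(1)-x^+_\varepsilon\big)\]
therefore extends to $\varepsilon=0$ as a continuous polynomial, with
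\begin{equation}\label{eq:Phi0}
\boxed{\ \Phi(0,n,z)=\big(z+z_0(n)-(C^+,0,\dots,0),\ \ \Lambda+Q(n),\ \ P(n)\big)\ }
\end{equation}

\emph{Step 3: a zero of \eqref{eq:Phi0}.} Take the trains of lemma \ref{lem:trains} with $v=-\Lambda$ and $\eta=\sqrt{\delta_0}$. For $a$ in the unit sphere of $\R^{p+1}$, the train $n(a)=\sum_ia_in^i$ satisfies $Q(n(a))=-\Lambda$ and $\sup|n(a)|^2<\delta_0$. The map $a\mapsto P(n(a))\in W'$ is continuous and odd, and $\dim W'\leq p$. By the Borsuk--Ulam theorem it vanishes at some $a_*$. With $n_*=n(a_*)$ and $z_*=(C^+,0,\dots,0)-z_0(n_*)$, we get $\Phi(0,n_*,z_*)=0$.\medskip

\emph{Step 4: this zero is regular.} We consider three kinds of variations.
\begin{itemize}
\item Varying $z$ produces any vector in the first component of \eqref{eq:Phi0} and leaves the others fixed.
\item Rescaling one pulse of $n_*$ changes $Q$ at a rate equal to twice the charge of that pulse. Some component of $a_*$ is non-zero, so these variations span $W$ by lemma \ref{lem:trains}.
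\item Replace $n_*$ by $n_*+b\varphi$, with $\varphi\in\Pul$ and $b\in\R$. Since $n_*$ vanishes in the first slot, $Q$ and $x''$ change only by $O(b^2)$. In that slot, $x''=x^\circ$ when $b=0$. The equation for $x'''$ then shows that the derivative of $P$ at $b=0$ is $B_t(\varphi)$, which is an arbitrary vector of $W'$.
\end{itemize}
So the differential of \eqref{eq:Phi0} is onto, and it remains so on $\mathcal V\times Z^s$ for a suitable finite-dimensional space $\mathcal V\ni n_*$.

By the implicit function theorem in Hilbert spaces, for small $\varepsilon$ the map $\Phi(\varepsilon,\cdot,\cdot)$ has a zero $(n_\varepsilon,z_\varepsilon)$ with surjective differential, which tends to $(n_*,z_*)$ as $\varepsilon\to0$. This gives (ii). It also gives (i), because the components in $K_{\mathrm{NP}}$ agree by \eqref{eq:hyp} and the conservation of $\NP$. Finally, $\sup|n_\varepsilon+\varepsilon\Lop z_\varepsilon|^2<\delta_0$ for small $\varepsilon$, so (iii) follows from \eqref{eq:nudot}.
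\end{proof}

\subsection{Restoring the mass loss formula}\label{sec:bursts}
It remains to impose \eqref{eq:massloss} and to show that the news can be taken smooth.

\begin{theorem}[Gluing along null infinity]\label{thm:gluing}\mbox{}\\
Let $\sigma^\pm$ be cut data of order $k\geq4$ with $\NP(\sigma^+)=\NP(\sigma^-)$ and $\mu^+<\mu^-$ everywhere on $\Sph$. Then, for every sufficiently large $T$, there is a news tensor $N\in C_c^\infty((0,T)\times\Sph;\Tb)$ such that the solution of \eqref{eq:massloss}--\eqref{eq:hierarchy} with $\sigma(0)=\sigma^-$ satisfies
\[\boxed{\ \sigma(T)=\sigma^+\ }\]
In particular, there is a vacuum space-time with a smooth piece of null infinity that induces $\sigma^-$ and $\sigma^+$ on the cuts $u=0$ and $u=T$.
\end{theorem}
\begin{proof}
Fix $\varepsilon=T^{-1/2}$ small enough for proposition \ref{prop:relaxed}. We write $y=(n,z)$, and we denote by $N_y$ and $\mu$ the fields in \eqref{eq:ansatz}. By the Sobolev embedding, there is a ball $\mathcal B$ around $y_\varepsilon=(n_\varepsilon,z_\varepsilon)$ on which $-8\dot\mu-|N_y|^2$ has a positive lower bound. All the constants below may depend on $\varepsilon$.\medskip

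\emph{Step 1: the bursts.} Choose finitely many smooth sections $e_j$ of $\Tb$ with $\sum_j|e_j|^2=1$, and divide $[0,1]$ into $\omega$ equal intervals $I_i$. Let $q_{ij}(u)$ be $k$-th derivatives of test functions with pairwise disjoint supports in the interior of $I_i$, normalized by $\int q_{ij}^2=1$. By taking the supports short, we can also require $\int|q_{ij}|\leq\omega^{-2}$. The field $b_i:=\sum_jq_{ij}e_j$ then satisfies $\int|b_i|^2\du=1$ at every point of $\Sph$.

For $y\in\mathcal B$ we define the following functions on the sphere:
\[
c_i:=\int\langle N_y,b_i\rangle\du,\qquad\Delta_i:=\int_{I_i}\big(-8\dot\mu-|N_y|^2\big)\du,\qquad a_i:=-c_i+\sqrt{c_i^2+\Delta_i}.
\]
With them we construct
\[N_y^\omega:=N_y+\sum_ia_ib_i,\qquad\qquad\mu_y^\omega(u):=\varepsilon^2\mu^--\frac18\int_0^u|N^\omega_y|^2.\]
This pair satisfies \eqref{eq:massloss}. Moreover, $a_i^2+2a_ic_i=\Delta_i$, so $\mu^\omega_y$ and $\mu$ agree at the endpoints of every $I_i$. In particular, $\mu^\omega_y(1)=\varepsilon^2\mu^+$ for every $y$.\medskip

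\emph{Step 2: convergence.} The functions $\omega\Delta_i$ and $\omega^2c_i$, together with their differentials in $y$, are bounded in $H^s$ uniformly in $i$, $\omega$ and $y\in\mathcal B$. The functions $\omega\Delta_i$ also have a uniform positive lower bound. The usual composition estimates in $H^s$ show that $a_i$ and its differential are $O(\omega^{-1/2})$. Consequently
\[\|N_y^\omega-N_y\|_{L^1([0,1];H^s)}=O(\omega^{-3/2}),\qquad\qquad\int_{I_i}\|N^\omega_y\|^2_{H^s}\du=O(\omega^{-1}).\]
The second estimate, together with the agreement at the endpoints of the $I_i$, gives $\|\mu_y^\omega-\mu\|_{C([0,1];H^s)}=O(\omega^{-1})$. The differentials in $y$ obey the same bounds.

Let $\mathcal E^\omega(y)$ be the value of $(\pi_Z+\pi_K)(x(1)-x^+_\varepsilon)$ obtained with $(\mu^\omega_y,N^\omega_y)$, and $\mathcal E(y)$ the one obtained with $(\mu,N_y)$. Since $x(1)$ is a continuous polynomial on the space \eqref{eq:controls}, $\mathcal E^\omega\to\mathcal E$ in $C^1(\mathcal B)$.

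By (i) and (ii) of proposition \ref{prop:relaxed}, $\mathcal E(y_\varepsilon)=0$ and $\mathrm{d}\mathcal E(y_\varepsilon)$ has a bounded right inverse $\mathcal R$. On a fixed small closed ball of $Z^s\oplus K$, the map $w\mapsto w-\mathcal E^\omega(y_\varepsilon+\mathcal Rw)$ is then a contraction into itself for large $\omega$. We obtain $\omega$ and $y=(n,z)$ with $\mathcal E^\omega(y)=0$. As $\NP$ is conserved, the corresponding solution satisfies $x(1)=x^+_\varepsilon$.\medskip

\emph{Step 3: smoothness.} The fields $n$ and $a_ib_i$ are $k$-th derivatives in $u$ of compactly supported fields, and $e^{(1-u)\Aop}$ is a polynomial of degree less than $k$. Hence $\int_0^1 e^{(1-u)\Aop}N^\omega_y\du=\varepsilon^2z$, and \eqref{eq:duhamel} becomes
\[
\varepsilon^2z=x^+_\varepsilon-e^{\Aop}x^-_\varepsilon-\int_0^1e^{(1-u)\Aop}\big(D\mu^\omega_y+F(x,\mu^\omega_y,N^\omega_y)\big)\du.
\]
Suppose that $z\in Z^{s'}$ for some integer $s'\geq s$. All the other ingredients of the construction are smooth, so $N^\omega_y$ and $\mu^\omega_y$ are smooth functions of $u$ with values in $H^{s'}$, and $x\in C([0,1];X^{s'})$. By lemma \ref{lem:gain}, the right-hand side belongs to $X^{s'+2}$. By induction, $z$ is smooth, and so is $N_y^\omega$. This news vanishes near $u=0$ and $u=1$.

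Undoing the scaling \eqref{eq:scaled} proves the first statement. The second one follows from proposition \ref{prop:existence}.
\end{proof}

\section{Conserved and monotone quantities}\label{sec:quantities}

\begin{definition}\mbox{}\\
A \textbf{quantity of order $k$} is an arbitrary real function $\mathcal Q(u,\sigma,\mathbf n)$ of the retarded time, of the cut data of order $k$, and of the sequence $\mathbf n=(N,\dot N,\ddot N,\dots)$ evaluated on the cut. It is \textbf{absolutely conserved} if it is constant in $u$ for every vacuum metric \eqref{eq:metric}--\eqref{eq:expansion} with a smooth piece $I\times\Sph$ of null infinity. It is \textbf{monotone} if it is non-increasing in $u$ for all such metrics.
\end{definition}

The time derivatives of $\sigma$ can be expressed through $\sigma$ and $\mathbf n$, so they are covered by this definition. So is the integral over the cut of any local expression in finitely many coefficients of the metric or of the curvature.

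\begin{theorem}[Completeness of the Newman--Penrose constants]\label{thm:complete}\mbox{}\\
A quantity $\mathcal Q$ of any finite order is absolutely conserved if and only if there is a function $f:\R^{10}\to\R$ such that
\[\boxed{\ \mathcal Q(u,\sigma,\mathbf n)=f\big(\NP(\sigma)\big)\ }\]
\end{theorem}
\begin{proof}
Every function of $\NP$ is conserved. Conversely, let $(u_i,\sigma_i,\mathbf n_i)$, $i=1,2$, satisfy $\NP(\sigma_1)=\NP(\sigma_2)$. By Borel's lemma, there is a smooth news tensor with derivatives $\mathbf n_i$ at $u_i$ that vanishes for $u\geq u_i+\frac12$. It takes $\sigma_i$ to some data $\sigma_i'$ at time $u_i+1$.

Choose $\sigma^+$ with the same Newman--Penrose constants and with $\mu^+<\min(\mu'_1,\mu'_2)$. If $u^+$ is large enough, theorem \ref{thm:gluing} continues both solutions smoothly so that they reach $\sigma^+$ at the same time $u^+$, with vanishing news near that time. Both are induced by vacuum space-times, by proposition \ref{prop:existence}. Therefore
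\[\mathcal Q(u_1,\sigma_1,\mathbf n_1)=\mathcal Q(u^+,\sigma^+,0)=\mathcal Q(u_2,\sigma_2,\mathbf n_2).\qedhere\]
\end{proof}

In the next statement, continuity refers to the product of the $C^\infty$ topologies of the fields.

\begin{theorem}\label{thm:monotone}\mbox{}\\
Let $\mathcal Q$ be a continuous quantity of any finite order with no explicit dependence on $u$. It is monotone if and only if
\[\boxed{\ \mathcal Q(\sigma,\mathbf n)=f\big(\mu,\NP(\sigma)\big)\ }\]
where $f$ is non-decreasing in $\mu\in C^\infty(\Sph)$ for the pointwise order.
\end{theorem}
\begin{proof}
Such quantities are monotone by \eqref{eq:massloss}. Conversely, it is enough to prove that $\mathcal Q(\sigma_2,\mathbf n_2)\leq\mathcal Q(\sigma_1,\mathbf n_1)$ whenever $\NP(\sigma_1)=\NP(\sigma_2)$ and $\mu_2\leq\mu_1$.

For $\delta>0$, let $\sigma_2^\delta$ be obtained from $\sigma_2$ by subtracting $\delta$ from $\mu_2$. We evolve $\sigma_1$ forwards and $\sigma_2^\delta$ backwards, with news tensors that have derivatives $\mathbf n_1$ and $\mathbf n_2$ on the respective cuts. We cut off these news tensors so soon that $\mu$ changes by less than $\delta/3$ in each case. The resulting data satisfy the hypotheses of theorem \ref{thm:gluing}. Joining the three pieces, we get $\mathcal Q(\sigma_2^\delta,\mathbf n_2)\leq\mathcal Q(\sigma_1,\mathbf n_1)$. Now let $\delta\to0$.
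\end{proof}

\begin{remark}\label{rem:infinite}\mbox{}\\
Both theorems also hold for quantities that depend on the whole infinite sequence of coefficients, provided that they are continuous and have no explicit dependence on $u$. Indeed, perform the gluing in the last proof at order $k$, and evolve the higher coefficients with the same news. The final data agree with $\sigma_2^\delta$ up to level $k$, so they converge to $\sigma_2^\delta$ as $k\to\infty$, and the inequality passes to the limit. If $\mathcal Q$ is conserved, this applies to $\mathcal Q$ and $-\mathcal Q$. Then $f$ does not depend on $\mu$, because any two aspects have a common lower bound.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{The higher Newman--Penrose charges}
Since $\lambda_{\ell,\ell+2}=0$, the modes of index $\ell$ of $E_{\ell+2}$ are conserved by the linearized equations for every $\ell\geq2$. These are the linear charges of \cite{NP68}. For $\ell\geq3$, none of them admits a conserved nonlinear completion of finite order. Indeed, by theorem \ref{thm:complete}, such a completion would be constant on the linear subspace $\{\NP=0\}$, while its linear part is not. Likewise, no combination of the charges of \cite{GN,FPR,COS,Gei} that has finite order is absolutely conserved, unless it is a function of $\NP$.

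\subsection{Transitions between stationary states}
Consider two stationary vacuum fields, each in a Bondi frame in which its data are independent of $u$, the shear vanishes, and the mass aspect is a constant $M^\pm$. Newman and Penrose \cite{NP68} observed that a radiative transition from the first to the second is forbidden unless $\NP(\sigma^-)=\NP(\sigma^+)$.

Theorem \ref{thm:gluing} provides a converse. If this condition holds and $M^+<M^-$, then for each $k$ there is a vacuum space-time, near a piece of $\scri$ that extends beyond $[0,T]$ on both sides, whose data of order $k$ are $\sigma^-$ for $u\leq0$ and $\sigma^+$ for $u\geq T$. For instance, the Newman--Penrose constants of the Kerr metric vanish \cite{Bai}. Hence any Kerr data can be joined to any Kerr data of smaller mass, whatever the two angular momenta. We do not claim that the space-time is exactly stationary before or after the transition.

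\subsection{The hypotheses of the gluing theorem}
The conditions $\NP(\sigma^+)=\NP(\sigma^-)$ and $\mu^+\leq\mu^-$ are necessary. Moreover, \eqref{eq:massloss} and the Cauchy--Schwarz inequality give, at each point of the sphere,
\[|C^+-C^-|^2\leq8T\,(\mu^--\mu^+).\]
So the strict inequality in theorem \ref{thm:gluing} cannot be replaced by a weak one, and the time $T$ cannot be prescribed independently of the data.

\section{Summary and Conclusions}
We have shown that, at every finite order of the Bondi--Sachs expansion, any two sets of cut data with equal Newman--Penrose constants and strictly decreasing supermomentum aspect can be joined by vacuum radiation. The different coefficients are adjusted by different mechanisms:
\begin{itemize}
\item All but finitely many modes of $x$ respond linearly to the news.
\item The center of mass and the angular momentum are changed quadratically, at an arbitrarily small cost in energy.
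\item The remaining modes, except for ten, are reached either quadratically or through the interaction of the waves with a varying mass.
\end{itemize}
As a consequence, the ten constants generate all the absolutely conserved quantities. Together with $\mu$, they also generate all the continuous monotone ones. The argument also explains why the number is ten. The mass couples the coefficient of $r^{-d}$ in $\mathcal C$ to that of $r^{-(d-2)}$. This spoils the linear conservation law at level $d=\ell+2$ for every $\ell\geq3$. For $\ell=2$ the coupling is absent, because smoothness of $\scri$ forces the coefficient of $r^{-2}$ to vanish.\medskip

Our results do not address polyhomogeneous expansions, exact gluing to infinite order, or the further restrictions that a regular interior may impose. It would also be natural to apply the same method to the Einstein--Maxwell equations, where the expected answer consists of the total charges and the sixteen constants of \cite{ENP}.

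\begin{appendices}
\section{The Bondi--Sachs hierarchy}\label{app:hierarchy}
\subsection{The field equations}
Let $\Dh$ be the connection of $h$ and $R_h$ its scalar curvature. The hypersurface equations for the metric \eqref{eq:metric} are \cite{MW}
\begin{align}
\partial_r\beta&=\frac r{16}h^{AC}h^{BD}\partial_rh_{AB}\,\partial_rh_{CD},\label{eq:beta}\\
\partial_r\big(r^4e^{-2\beta}h_{AB}\partial_rU^B\big)&=2r^4\partial_r\big(r^{-2}\Dh_A\beta\big)-r^2h^{BC}\Dh_B\partial_rh_{AC},\label{eq:U}\\
2e^{-2\beta}\partial_rV&=R_h-2h^{AB}\big(\Dh_A\Dh_B\beta+\Dh_A\beta\,\Dh_B\beta\big)+r^{-2}e^{-2\beta}\Dh_A\partial_r(r^4U^A)\notag\\
&\quad-\tfrac12r^4e^{-4\beta}h_{AB}\partial_rU^A\partial_rU^B.\label{eq:V}
\end{align}
The evolution equation states that the symmetric part of
\begin{equation}\label{eq:evolution}
\Xi_{AB}:=r\partial_r(r\partial_uh_{AB})-\tfrac12\partial_r(rV\partial_rh_{AB})+h_{CA}\Dh_B\partial_r(r^2U^C)+\Theta_{AB}
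\end{equation}
is proportional to $h_{AB}$, where
\begin{align*}
\Theta_{AB}&=-2e^\beta\Dh_A\Dh_Be^\beta-\tfrac12r^4e^{-2\beta}h_{AC}h_{BD}\partial_rU^C\partial_rU^D+\tfrac12r^2(\partial_rh_{AB})\Dh_CU^C\\
&\quad+r^2U^C\Dh_C\partial_rh_{AB}-r^2(\partial_rh_{AC})h_{BD}(\Dh^CU^D-\Dh^DU^C).
\end{align*}

We use the following standard facts \cite{BBM,Sac,MW,GN}. Equations \eqref{eq:beta}--\eqref{eq:V} have a unique formal solution of the form \eqref{eq:expansion}, in which $J$ and $m$ are the integration constants. The absence of a term $r^{-2}$ in $\mathcal C$ is what excludes logarithms, and it is preserved by the evolution equation. The remaining vacuum equations reduce to the balance laws \cite[eq.~(2.25)]{GN}
\begin{equation}\label{eq:balance}
\begin{aligned}
\dot m&=\tfrac14D^AD^BN_{AB}-\tfrac18|N|^2,\\
\dot J_A&=D_Am+\tfrac14D^B\big(D_A(\dv C)_B-D_B(\dv C)_A\big)+\tfrac14D_B(N^{BC}C_{CA})+\tfrac12C_{AC}D_BN^{BC}.
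\end{aligned}
\end{equation}

\subsection{Proof of lemma \ref{lem:hierarchy}}
The equivariance is clear. Substituting $m=\mu+\frac14D^AD^BC_{AB}$ in \eqref{eq:balance} gives \eqref{eq:massloss}, the operator $A_2$, and \eqref{eq:F2}. It remains to consider the levels $d\geq3$.

\subsubsection*{Polynomial structure}
We integrate \eqref{eq:beta}, \eqref{eq:U} and \eqref{eq:V} in this order. The coefficients of $\beta$, $U$ and $V$ are polynomials in the cut data and their angular derivatives, of rank at most $0$, $1$ and $2$ respectively. Thus all the terms of \eqref{eq:evolution} without $\partial_u$ have rank at most $2$.

The evolution equation says that the symmetric $\gamma$-trace-free part of $\Xi$ equals $(\tr_\gamma\Xi/\tr_\gamma h)\,\mathcal C$. Its coefficient of $r^{1-d}$ expresses $(1-d)\dot E_d$ as a sum of terms of two types. Those without time derivatives have rank at most $2$. The others consist of a single factor $N$ or $\dot E_e$, with $e<d$, times a polynomial of rank $0$. By induction, $\dot E_d$ is a polynomial of rank at most $2$. It has weight $d-1$ because the equations are invariant under the constant rescalings $(u,r,V,U)\mapsto(cu,cr,cV,c^{-1}U)$. Defining $F_d$ as its nonlinear part, we obtain (b).

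\subsubsection*{Linear terms}
Both $\beta$ and $\Theta$ are at least quadratic. Write $U=\sum_jU_jr^{-j}$. At linear order, $U_3=-\frac23J$, and \eqref{eq:U} gives $d(d-3)U_d=(d-1)\dv E_{d-1}$ for $d\geq4$. With $E_2:=0$, the coefficient of $r^{1-d}$ in the linearized evolution equation is
\[(d-1)\dot E_d=-\tfrac12(d-1)(d-2)E_{d-1}-(d-2)\Sop U_d.\]
For $d=3$ this is $\dot E_3=\frac13\Sop J$. For $d\geq4$, equation \eqref{eq:Sdiv} gives
\[\dot E_d=\frac{d-2}{2d(d-3)}\Big((\ell-1)(\ell+2)-d(d-3)\Big)E_{d-1}=\lambda_{\ell,d}E_{d-1}.\]
This proves (a), in agreement with \cite[eq.~(2.24)]{GN}.

\subsubsection*{Dependence on the mass}
Adding $\theta$ to $\mu$ leaves $h$, $\beta$ and $U$ unchanged and, by \eqref{eq:V}, replaces $V$ by $V-2\theta$. This adds $\theta\,\partial_r(r\partial_rh)$ to \eqref{eq:evolution}. To first order in $x$, the resulting change $\delta\dot{\mathcal C}$ satisfies $r\partial_r(r\,\delta\dot{\mathcal C})+\theta\,\partial_r(r\partial_r\mathcal C)=0$. Denoting by $\mathcal C_j$ the coefficient of $r^{-j}$ in $\mathcal C$, we get
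\[(d-1)\,\delta\dot E_d=(d-2)^2\,\theta\,\mathcal C_{d-2}.\]
Since $\mathcal C_1=x_1$, $\mathcal C_2=0$, and $\mathcal C_j=x_j$ for $j\geq3$, this is (c).

\subsubsection*{The conservation law}
Property (d) is the theorem of Newman and Penrose \cite{NP68}. In the present variables it can be read off from \cite[eq.~(2.22)]{GN}. There, $F_4$ is the symmetric trace-free part of $D^CT_{ABC}$ for a tensor $T$ that is symmetric and trace-free in its last two indices. If $Y$ is a section of $\Tb$ with $\ell=2$, the totally symmetric trace-free part of $D_CY_{AB}$ vanishes, because there are no harmonics of spin weight $3$ with $\ell=2$. In a complex null dyad, $D_CY_{AB}$ then has only components in which $B$ and $C$ are of opposite type, and those components of $T$ vanish. Hence $D^CY^{AB}\,T_{ABC}=0$, and an integration by parts gives $\int_{\Sph}\langle Y,F_4\rangle=0$.\qed

\section{From expansions to space-times}\label{app:existence}
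We need the following result on the asymptotic characteristic initial value problem, which we state for future null infinity. The local version is due to K\'ann\'ar \cite{Kan}, building on work of Friedrich. Existence along the whole of a compact piece of $\scri$ is the main result of Hilditch, Valiente Kroon and Zhao \cite{HVZ}; see also \cite{CCT}. The gauge and the reduced data are described in lemmas 1--3 of \cite{HVZ}, and the second assertion is their lemma 5.

\begin{theorem}[\cite{Kan,HVZ}]\label{thm:HVZ}\mbox{}\\
Consider the conformal vacuum field equations in Stewart's gauge, with initial hypersurfaces $\scri=[u_0,u_1]\times\Sph$ and an outgoing null hypersurface $\mathcal N$ that ends at the cut $u=u_1$. Let smooth reduced data be given: the radiation field and the parametrization of the generators on $\scri$, one component of the rescaled Weyl tensor on $\mathcal N$, and the corner fields on the cut. Then:
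\begin{enumerate}
\item There is a smooth solution with these data in a neighborhood of all of $\scri$ in the past of $\scri\cup\mathcal N$. It defines a vacuum metric with null infinity $\scri$.
\item All the derivatives of the unknowns along $\scri$ are determined recursively from the reduced data by the equations and their formal derivatives.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of proposition \ref{prop:existence}]
We follow the idea of \cite[lemma 3.1]{CJM}. Extend the solution to an interval $[u_0,u_1]$ that contains $I$ in its interior. If its order is finite, complete it to all orders by integrating the higher levels with arbitrary smooth initial values. By appendix \ref{app:hierarchy}, this gives a formal power series solution of all the vacuum equations. Borel's lemma provides a metric $\hat g$ of the form \eqref{eq:metric} with this expansion. The metric $r^{-2}\hat g$ is smooth up to $\scri$, and the conformal field equations hold to infinite order there.

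Write this metric in Stewart's gauge near $\scri$, keeping the round metric on the cuts and the Bondi time along the generators, and read off its reduced data. Let $g$ be the exact solution with these data given by the first part of theorem \ref{thm:HVZ}. The recursion in the second part is not affected by errors that vanish to infinite order at $\scri$. Hence $g$ and $\hat g$, together with their conformal factors, have the same Taylor series along $\scri$. The Taylor series of the Bondi coordinates is determined by that of the conformal metric and factor and by the Bondi frame on $\scri$. Thus $g$ has the prescribed Bondi--Sachs coefficients.
\end{proof}
\end{appendices}

\end{document}
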